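\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vp}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the best possible bounds\\ of the von Bahr--Esseen type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pinelis found the optimal constant $C_f$ in the von Bahr--Esseen inequality for
even convex moment functions $f$ with a derivative concave on $[0,\infty)$, and
showed that these constants fill the interval $[1,2]$. We give a short proof of
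the entire theorem, using neither an integral representation of $f$ nor computer
algebra. Every value in $[1,2]$ is attained by an explicit quadratic spline. The
same splines answer a question of Pinelis in the negative.
\end{abstract}

\section{Summary and discussion}

\subsection{Summary}

Let $X_1,\dots,X_n$ be real-valued random variables (r.v.'s), with partial sums
$S_j:=X_1+\dots+X_j$. Following \cite{pin}, call $(S_j)_{j=1}^n$ a
\emph{v-martingale} if $\E|X_j|<\infty$ and $\E(X_j|S_{j-1})=0$ for
$j=2,\dots,n$. Nothing is required of $X_1$.

Write $\F_{1,2}$ for the set of even functions $f\in C^1(\R)$ such that $f(0)=0$
and $f'$ is nondecreasing and concave on $[0,\infty)$. For such an $f$, the
derivative $f'$ is odd, $f'(0)=0$, and $f$ is convex and nonnegative. A
nonnegative concave function on $[0,\infty)$ with a zero in $(0,\infty)$ vanishes
identically. So, unless $f=0$, we have $f'>0$ on $(0,\infty)$ and $f>0$ on
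$\R\setminus\{0\}$. For $f\in\F_{1,2}\setminus\{0\}$, $x\in\R$, and $s>0$, put
\begin{equation}\label{eq:def}
L_{f;s}(x):=f(x-s)-f(x)+sf'(x),\qquad
C_f:=\sup_{0<x<s<\infty}\frac{L_{f;s}(x)}{f(s)}.
\end{equation}
Our aim is to give a simpler proof of the following result.

\begin{theorem}[Pinelis {\cite[Theorem 1.1]{pin}}]\label{th}
Let $f\in\F_{1,2}\setminus\{0\}$ and $n\ge2$.
\begin{enumerate}[(I)]
\item With $C=C_f$, every v-martingale $(S_j)_{j=1}^n$ satisfies
\begin{equation}\label{eq:main}
\E f(S_n)\le\E f(X_1)+C\sum_{j=2}^n\E f(X_j),
\end{equation}
where the expectations may be infinite.
\item No smaller $C$ will do, even if \eqref{eq:main} is required only for
independent zero-mean $X_1,\dots,X_n$.
\item $1\le C_f\le2$.
\item As $f$ ranges over $\F_{1,2}\setminus\{0\}$, the constant $C_f$ takes every
value in $[1,2]$.
\end{enumerate}
\end{theorem}

\subsection{Discussion}

We state the two propositions on which the proof rests, note two by-products, and
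then compare the argument with earlier ones.

\subsubsection{A bound on $L_{f;s}$ and a family of functions attaining it}

The first proposition is the only place where the concavity of $f'$ enters an
estimate.

\begin{proposition}\label{prop:L}
For all $f\in\F_{1,2}\setminus\{0\}$ and $s>0$,
\begin{alignat}{2}
L_{f;s}(x)&\le f(s)&\quad&\text{if }x\notin(0,s),\label{eq:out}\\
L_{f;s}(x)&\le 4f(s/2)&\quad&\text{for all }x\in\R.\label{eq:all}
\end{alignat}
\end{proposition}

For a quadratic spline with knots at $\pm1$, the bound \eqref{eq:all} is attained
at $x=1$ whenever $s\ge2$. This lets us write down a function with a prescribed
constant. As usual, $u_+:=\max(u,0)$.

\begin{proposition}\label{prop:spline}
Let $c\in[1,2]$ and
\begin{equation}\label{eq:spline}
f(x):=cx^2-(c-1)(4-c)\,(|x|-1)_+^2,\qquad x\in\R.
\end{equation}
Then $f\in\F_{1,2}\setminus\{0\}$ and $C_f=c$.
\end{proposition}

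\subsubsection{Two by-products}

The next statement is not needed for Theorem~\ref{th}. Put
$\mathcal L_f(s):=\sup_{0<x<s}L_{f;s}(x)/f(s)$, so that
$C_f=\sup_{s>0}\mathcal L_f(s)$.

\begin{corollary}\label{cor}\
\begin{enumerate}[(i)]
\item If $1<p<2$, then $C_{|\cdot|^p}<2^{2-p}$.
\item If $f$ is given by \eqref{eq:spline} with $1<c<2$, then
$\lim_{s\to\infty}\mathcal L_f(s)=1<C_f$.
\end{enumerate}
\end{corollary}

Part (i) is known. In \cite[Proposition 1.8(v)]{pin} it comes from a chain of finer
bounds, proved with computer assistance. Part (ii) concerns
\cite[Remark 1.5]{pin}, which asks whether $C_f$ can always be obtained as the
limit of $\mathcal L_f(s)$ as $s\to\infty$. It cannot, even when the limit exists.

\subsubsection{Comparisons with earlier work}

For $f=|\cdot|^p$, inequality \eqref{eq:main} with $C=2$ goes back to von Bahr and
Esseen \cite{vbe}. For martingales and general even convex $f$ with a derivative
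concave on $(0,\infty)$, Topchii and Vatutin \cite{tv} obtained $C=4$. Alsmeyer and
R\"osler \cite{ar}, using a Choquet representation, lowered this to $C=2$, the best
value for the class as a whole. The optimal constant for each individual $f$ was
found in \cite{pin}, and the power case was extended to Hilbert spaces in
\cite{pin22}. The proof in \cite{pin} is the only earlier proof of the whole of
Theorem~\ref{th} that we know. Our numbering and description of it follow the arXiv
version.

The main savings are in parts (III) and (IV). In \cite{pin}, the bound $C_f\le2$ is
obtained by representing $f$ as a mixture of the functions
$\psi_t(x)=x^2-(|x|-t)_+^2$ and computing $C_{\psi_t}$. That computation uses a
unimodality property of $L_{f;s}$, which is verified with Mathematica (see
Propositions 1.2, 1.4, and 1.6 there). Here $C_f\le2$ is immediate from
\eqref{eq:all}. Part (IV) is deduced in \cite{pin} from the value of $C_{\psi_t}$
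and a study of $C_{|\cdot|^p}$ as a function of $p$ (Proposition 1.8 there), which
locates the maximizer and applies the implicit function theorem. Here it comes down
to completing a square.

For parts (I) and (II) we keep the plan of \cite[Lemma 2.5]{pin}, namely a
pointwise tangent-line inequality and two-point test distributions. In (I),
inequality \eqref{eq:out} replaces the monotonicity analysis of a second-order
Taylor remainder. In (II), we discard all but one value of a nonnegative r.v. This
replaces two successive limits by one, and no control of $f$ at infinity is needed.
Second derivatives are not used anywhere.

Two further debts should be recorded. First, bounding a Taylor remainder by the
modulus of continuity of the derivative is a classical device. For powers it
underlies the constant $2^{2-p}$ that comes from Woyczy\'nski's work \cite{woy}; see
the discussion in \cite{pin}. Proposition~\ref{prop:L} applies this device to a
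general $f$, using standard properties of concave functions; cf.\ the study of this
class of functions by Sch\"otz \cite{sch}. Second, the function \eqref{eq:spline} is
a nonnegative combination of $x^2$ and $\psi_1$, and the test point $x=1$ is the one
used for $\psi_1$ in \cite[Proposition 1.6]{pin}. We have not seen these
combinations, or their exact constants, elsewhere.

\section{Proofs}

The propositions are proved first, then the corollary, and finally the theorem. None
of the works cited above is relied upon.

\subsection{Proofs of Propositions \ref{prop:L} and \ref{prop:spline} and
Corollary \ref{cor}}

\begin{proof}[Proof of Proposition \ref{prop:L}]
Since $f$ is even,
\begin{equation}\label{eq:int}
L_{f;s}(x)=\int_0^s\big[f'(x)+f'(u-x)\big]\dd u.
\end{equation}
Fix $u\in(0,s)$. If $x\in(0,u)$, the integrand is at most $2f'(u/2)$, by concavity.
If $x\notin(0,u)$, the numbers $x$ and $u-x$ are $-v$ and $u+v$, in some order, for
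some $v\ge0$. Being concave on $[0,\infty)$ and zero at $0$, the function $f'$ is
subadditive there. So the integrand equals
\[
f'(u+v)-f'(v)\le f'(u)\le2f'(u/2).
\]
Thus the integrand is always at most $2f'(u/2)$, and it is at most $f'(u)$ when
$x\notin(0,s)$. Integration gives \eqref{eq:all} and \eqref{eq:out}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spline}]
Put $b:=(c-1)(4-c)\ge0$ and note that $c-b=(2-c)^2$. The derivative $f'$ is
continuous, with slope $2c$ on $[0,1]$ and slope $2(c-b)\in[0,2c]$ on $[1,\infty)$.
Hence $f\in\F_{1,2}\setminus\{0\}$.

For $0<s\le2$ we have $(s-1)_+\le s/2$ and $b\le4(c-1)$. So $f(s)\ge s^2$, and
therefore $4f(s/2)=cs^2\le cf(s)$. For $s\ge2$,
\begin{equation}\label{eq:touch}
L_{f;s}(1)=f(s-1)-c+2cs=cs^2-b(s-2)^2=4f(s/2)
\end{equation}
and
\begin{align}
cf(s)-4f(s/2)
&=(c-1)\big[cs^2-(4-c)\big(c(s-1)^2-(s-2)^2\big)\big]\notag\\
&=(c-1)\big[(2-c)s-(4-c)\big]^2.\label{eq:square}
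\end{align}
Thus $4f(s/2)\le cf(s)$ for all $s>0$, and \eqref{eq:all} gives $C_f\le c$.

If $c<2$, the square in \eqref{eq:square} vanishes at $s=\frac{4-c}{2-c}\ge3$, and
there $L_{f;s}(1)/f(s)=c$, by \eqref{eq:touch}. If $c=2$, then
$L_{f;s}(1)/f(s)=2-4/f(s)\to2$ as $s\to\infty$. In both cases, $C_f\ge c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
\textbf{(i)} Let $f=|\cdot|^p$. By homogeneity and continuity, $C_f=L_{f;1}(x)$ for
some $x\in[0,1]$. As $f'$ is strictly concave on $[0,\infty)$, the bound $2f'(u/2)$
on the integrand in \eqref{eq:int} is strict for $u\ne2x$. So
$C_f<4f(1/2)=2^{2-p}$.

\textbf{(ii)} By \eqref{eq:all} and \eqref{eq:touch},
$\mathcal L_f(s)=4f(s/2)/f(s)$ for $s\ge2$. This tends to $1$ because
$f(s)\sim(2-c)^2s^2$ as $s\to\infty$, whereas $C_f=c>1$.
\end{proof}

\subsection{Proof of Theorem \ref{th}}

We begin with part (III), which is used in part (I).

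\medskip\noindent\textbf{(III)}\quad
Since $L_{f;s}(x)\to f(s)$ as $x\downarrow0$, we have $C_f\ge1$. By convexity,
$4f(s/2)\le2f(s)$, so \eqref{eq:all} gives $C_f\le2$.

\medskip\noindent\textbf{(I)}\quad
For all real $x$ and $y$,
\begin{equation}\label{eq:tangent}
0\le f(x+y)\le f(x)+yf'(x)+C_ff(y).
\end{equation}
Indeed, this is trivial for $y=0$ and is unchanged when $(x,y)$ is replaced by
$(-x,-y)$. So let $y=-s<0$. The second inequality then reads
$L_{f;s}(x)\le C_ff(s)$. It holds for $x\in(0,s)$ by the definition of $C_f$, and
for all other $x$ by \eqref{eq:out} and $C_f\ge1$.

We may assume that all $\E f(X_j)$ are finite. Suppose that $\E f(S_{j-1})<\infty$,
which is true for $j=2$. Applying \eqref{eq:tangent} to $y$ and to $-y$ gives
$|yf'(x)|\le f(x)+C_ff(y)$. Hence $X_jf'(S_{j-1})$ is integrable, and conditioning on
$S_{j-1}$ shows that its mean is $0$. Now \eqref{eq:tangent} yields
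\[
\E f(S_j)\le\E f(S_{j-1})+C_f\E f(X_j)<\infty,
\]
and \eqref{eq:main} follows by induction.

\medskip\noindent\textbf{(II)}\quad
Suppose that \eqref{eq:main} holds with a constant $C$ for all independent zero-mean
$X_1,\dots,X_n$. Fix $0<x<s$. For $\vp\in(0,1)$, let $X_j=0$ for $j\ge3$, and let
$X_1$ and $X_2$ be independent zero-mean r.v.'s with
\begin{alignat*}{2}
\P(X_1=x)&=1-\vp,&\qquad\P\big(X_1=-\tfrac{1-\vp}{\vp}\,x\big)&=\vp,\\
\P(X_2=-s)&=\vp,&\qquad\P\big(X_2=\tfrac{\vp}{1-\vp}\,s\big)&=1-\vp.
\end{alignat*}
The r.v.\ $D:=f(X_1+X_2)-f(X_1)-X_2f'(X_1)$ is nonnegative, by convexity, and it
equals $L_{f;s}(x)$ on the event $\{X_1=x,\ X_2=-s\}$. Therefore
\[
\vp(1-\vp)L_{f;s}(x)\le\E D=\E f(S_n)-\E f(X_1)\le C\E f(X_2).
\]
Since $f(0)=f'(0)=0$, we have $\E f(X_2)=\vp f(s)+o(\vp)$ as $\vp\downarrow0$.
Dividing by $\vp$ and passing to the limit, we get $L_{f;s}(x)\le Cf(s)$. Hence
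$C\ge C_f$.

\medskip\noindent\textbf{(IV)}\quad
This is Proposition~\ref{prop:spline}.\qed

\end{document}
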